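# The shortest identities of Sun–Pan type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun and Pan found two three-term relations among binomial convolutions of Bernoulli and Euler polynomials. These were later extended to relations with $m$ terms and $m$ binomial parameters. We allow every factor to be an arbitrary sequence of complex numbers. For each $m\ge3$ we prove that a nontrivial relation of this type has at least $m$ terms, and we determine all those with exactly $m$ terms. They come from the Weierstrass sigma function and an explicit list of degenerations, one of which gives an identity for arbitrary mixtures of Bernoulli polynomials with an even number of Euler sequences. We also show that the symmetric relation of Sun and Pan has a universal solution with six free parameters, and that relations of any length are generated by addition theorems.

## 1. Introduction

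Write $\mathbb N=\{0,1,2,\ldots\}$. The Bernoulli and Euler polynomials have the generating functions
$$\frac{ue^{xu}}{e^u-1}=\sum_{k\ge0}B_k(x)\frac{u^k}{k!},\qquad \frac{2e^{xu}}{e^u+1}=\sum_{k\ge0}E_k(x)\frac{u^k}{k!}.$$
Replacing $x$ by $1-x$ multiplies both $B_k(x)$ and $E_k(x)$ by $(-1)^k$. For two sequences $X=(X_k)$ and $Y=(Y_k)$ put
$$\begin{bmatrix}s&t\\X&Y\end{bmatrix}_n=\sum_{k=0}^n(-1)^k\binom sk\binom t{n-k}X_{n-k}Y_k.$$

Let $n\ge1$ and $x+y+z=1$. Z. W. Sun and H. Pan [SP, Theorem 1.1] proved that
$$\begin{bmatrix}r&s\\E(z)&B(x)\end{bmatrix}_n-(-1)^n\begin{bmatrix}r&t\\E(z)&B(y)\end{bmatrix}_n=\frac r2\begin{bmatrix}s&t\\E(x)&E(y)\end{bmatrix}_{n-1}\qquad(r+s+t=n-1),\tag{1.1}$$
and that the sequences $X=B(x)$, $Y=B(y)$, $Z=B(z)$ satisfy
$$r\begin{bmatrix}s&t\\X&Y\end{bmatrix}_n+s\begin{bmatrix}t&r\\Y&Z\end{bmatrix}_n+t\begin{bmatrix}r&s\\Z&X\end{bmatrix}_n=0\qquad(r+s+t=n).\tag{1.2}$$
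Their theorem contains the identities of Miki and Matiyasevich.

The question of an extension to more factors was raised in [SP, Remark 1.1]. Fu, Pan and Zhang [FPZ] answered it for Bernoulli polynomials. Zhang, Sun and Pan [ZSP] treated Euler polynomials with at most one Bernoulli factor. Machide [Mc] obtained identities for Bernoulli functions by degenerating elliptic analogues. These papers construct identities. Our aim is to find all identities of this shape, and to decide whether shorter ones exist.

By an *array* we mean an $N\times m$ matrix of nonzero formal series
$$f_{ij}(u)=\sum_{k\ge0}P_{ij}(k)\frac{u^k}{k!},\qquad P_{ij}(k)\in\mathbb C.$$
We call it a *relation* if
$$\sum_{i=1}^N\ \sum_{k_1+\cdots+k_m=n}\ \prod_{j=1}^m\binom{r_j}{k_j}P_{ij}(k_j)=0\tag{1.3}$$
for all $n\in\mathbb N$ and all complex $r_j$ with $r_1+\cdots+r_m=n-1$. An entry $f_{ij}=u$ contributes the factor $r_j$ and lowers the total index by one, while a constant entry contributes only a constant. Thus (1.1) and (1.2) have this form with $N=m=3$.

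By Lemma 2.1 below, (1.3) is equivalent to
$$\sum_{i=1}^N\prod_{j=1}^mf_{ij}(u_j)=0\qquad\text{when }u_1+\cdots+u_m=0.\tag{1.4}$$
It is convenient to allow formal Laurent series as entries, and then (1.4) serves as the definition.

Equation (1.4) is preserved by permutations of the rows or columns, and by the substitutions
$$f_{ij}(u)\longmapsto c_{ij}\,e^{\gamma_iu}\,h_j(u)\,f_{ij}(u).$$
Here $\gamma_i\in\mathbb C$, the $h_j$ are nonzero Laurent series, and the $c_{ij}$ are nonzero constants with $\prod_jc_{ij}$ independent of $i$. Arrays connected by these operations are *equivalent*. A relation is *trivial* if some equivalent array satisfies (1.4) with $u_1,\ldots,u_m$ independent. For such an array, (1.3) cancels separately for each $(k_1,\ldots,k_m)$.

We now describe the examples. Let $\sigma$ be either the Weierstrass sigma function of a lattice, or the function $\sinh(\kappa u)/\kappa$ with $\kappa\in\mathbb C$, read as $u$ when $\kappa=0$. Cut $\{1,\ldots,m\}$ into intervals, called *blocks*; in the Weierstrass case only one block is allowed. Choose complex numbers $a_j,b_j$ such that $b_1+\cdots+b_m=0$ and $\sigma(a_j-a_i)\ne0$ for distinct $i,j$ in the same block. The corresponding *standard array* is
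$$f_{ij}(u)=\begin{cases}\sigma(u+b_j)&\text{if }i=j,\\[1mm] \dfrac{\sigma(u+b_j+a_j-a_i)}{\sigma(a_j-a_i)}&\text{if }i\ne j\text{ lie in the same block},\\[3mm] e^{\kappa\,\operatorname{sgn}(j-i)\,(u+b_j)}&\text{if }i,j\text{ lie in different blocks}.\end{cases}\tag{1.5}$$

Here is our main result.

**Theorem 1.1.** *Let $m\ge3$.*

(i) *Every relation with $m$ columns and fewer than $m$ rows is trivial.*

(ii) *An $m\times m$ array is a nontrivial relation if and only if it is equivalent to a standard array.*

The $m^2$ sequences are not assumed to have any symmetry, normalization or convergence. Since they are sequences of numbers, the theorem applies pointwise to sequences of arbitrary functions of $x,y,z,\ldots$. Part (ii) fails for $m=2$, where three of the four entries may be chosen freely.

*Remark* 1.1. That standard arrays satisfy (1.4) comes from a classical sigma function identity [WW, p. 451]. The content of Theorem 1.1 is the lower bound and the completeness of the list for every $m$.

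The closest converse results known to us concern three terms. For $N=m=3$ and analytic entries, (1.4) belongs to the equations of addition type studied by Bruschi and Calogero [BC] and by Braden and Buchstaber [BB]. Polishchuk [P, Theorem 5] and Matthes [Mt] characterized the Kronecker function of two variables by the three-term Fay identity. Our proof does not use these results. Its first step borrows the stabilizer idea from Kneser-type theorems for coordinatewise products; see Mirandola and Zémor [MZ].

The Bernoulli and Euler identities arise when every block is a single point.

**Corollary 1.1.** *Let $m\ge3$, $n\ge1$ and $r_1+\cdots+r_m=n-1$. Let $J\subseteq\{1,\ldots,m\}$ have even cardinality. Put $Q_{j,k}=E_k$ for $j\in J$ and $Q_{j,k}=B_k$ for $j\notin J$. Define*
$$S_i(l)=(-1)^{|\{j\in J:\,j<i\}|}\sum_{\substack{k_j\ge0\ (j\ne i)\\ \sum k_j=l}}\ \prod_{j\ne i}\binom{r_j}{k_j}Q_{j,k_j}(x_j-x_i+\mathbf 1_{j<i}).$$
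*Then, for all $x_1,\ldots,x_m$,*
$$\sum_{i\notin J}r_iS_i(n-1)=2\sum_{i\in J}S_i(n).\tag{1.6}$$

*Proof.* Take $\kappa=-1/2$ and blocks of size one. As $|J|$ is even, we can choose $b_j$ with sum zero such that $e^{b_j}$ is $-1$ on $J$ and $1$ off $J$. Multiply column $j$ of (1.5) by $e^{(u+b_j)/2}$. The $(i,j)$ entry becomes $e^{u+b_j}$, $e^{u+b_j}-1$ or $1$ according as $j<i$, $j=i$ or $j>i$.

Next multiply this entry by $e^{(x_j-x_i)u}$, and by $2/(e^u+1)$ or $u/(e^u-1)$ according as $j\in J$ or not. The diagonal entries become $-2$ and $u$ respectively, and (1.3) becomes (1.6). ∎

*Remark* 1.2. Let $m=3$, $(r_1,r_2,r_3)=(r,s,t)$ and $(x_1,x_2,x_3)=(0,y,1-x)$. Then $J=\{2,3\}$ gives (1.1), and $J=\emptyset$ with $n+1$ in place of $n$ gives (1.2). For general $m$, the case $J=\emptyset$ is the subject of [FPZ], and the cases $|J|\ge m-1$ are those of [ZSP]. By Theorem 1.1(i), all these relations have the least possible number of terms.

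The solutions of (1.2) can also be described without separating cases.

**Theorem 1.2.** *For any six complex numbers $X_1,Y_1,Z_1,X_2,Y_2,X_3$ there is exactly one triple of sequences $X,Y,Z$ with these terms and with $X_0=Y_0=Z_0=1$ that satisfies (1.2) for all $n\ge1$. All its terms are polynomials in the six numbers with rational coefficients.*

Recall that an *Appell sequence* consists of polynomials with $P_0=1$ and $P_k'=kP_{k-1}$.

**Corollary 1.2.** *For any $c,d\in\mathbb C$ there is exactly one Appell sequence with $P_1(1/3)=c$ and $P_3(1/3)=d$ such that $P(x),P(y),P(z)$ satisfy (1.2) whenever $n\ge1$ and $x+y+z=1$. It has $P_2(1/3)=-2c^2$.*

*Remark* 1.3. The Bernoulli polynomials correspond to $(c,d)=(-1/6,1/27)$. The Euler polynomials have $E_1(1/3)=-1/6$ and $E_2(1/3)=-2/9$, so they do not satisfy (1.2). Hence the Appell and reflection properties do not imply (1.2), contrary to [N, Theorem 2.1].

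The functional equation behind the case $X=Y=Z$ also occurs in topology, where it was solved by Buchstaber and Netay [BN]. Theorem 1.2 may be compared with the coordinates of Lekili and Polishchuk [LP] on pointed curves of arithmetic genus one.

For $N>m$ we do not obtain an explicit list, but we can say where all relations come from. Say that a Laurent series $g$ *has an addition theorem* if the field $\mathbb C(g,g',g'',\ldots)$ is finitely generated and $g(u+v)$ is a rational function of $g(u),g'(u),\ldots$ and $g(v),g'(v),\ldots$.

**Theorem 1.3.** *Let $m\ge3$, and let $(f_{ij})$ be a relation with any number $N$ of rows. Then $\sum_i\prod_jf_{ij}(u_j)$, as a series in independent variables, is a finite sum of series of the form*
$$h_1(u_1)\cdots h_m(u_m)\sum_i\prod_jg_{ij}(u_j),$$
*where the $h_j$ are Laurent series and $(g_{ij})$ is a relation with at most $N$ rows whose entries all have addition theorems.*

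We prove Theorem 1.1 in Section 2, and the remaining results in Section 3.

## 2. Proof of Theorem 1.1

**Lemma 2.1.** *For an array of power series, (1.3) and (1.4) are equivalent.*

*Proof.* Let $H_n$ be the homogeneous part of degree $n$ of $\sum_i\prod_jf_{ij}(u_j)$. Then (1.4) says that $u_1+\cdots+u_m$ divides every $H_n$. Define a linear map $L$ by
$$L\Big(\prod_ju_j^{k_j}\Big)=\prod_jr_j(r_j-1)\cdots(r_j-k_j+1).$$
The left side of (1.3) is $L(H_n)$. For $M$ homogeneous of degree $n-1$ we have
$$L\big((u_1+\cdots+u_m)M\big)=(r_1+\cdots+r_m-n+1)L(M).$$
So (1.4) implies (1.3). Conversely, (1.3) says that $r_1+\cdots+r_m-n+1$ divides $L(H_n)$. Taking the parts of degree $n$, we see that $r_1+\cdots+r_m$ divides $H_n(r_1,\ldots,r_m)$. ∎

**Lemma 2.2.** *Every standard array is a nontrivial relation.*

*Proof.* Let the $u_j$ be complex numbers with sum zero. Suppose first that there is one block. The left side of (1.4) is then minus the sum of the residues at $a_1,\ldots,a_m$ of
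$$\prod_{j=1}^m\frac{\sigma(u_j+b_j+a_j-z)}{\sigma(a_j-z)}.$$
In the Weierstrass case this function of $z$ is elliptic. In the hyperbolic case with $\kappa\ne0$ it is a rational function of $e^{2\kappa z}$ with equal values at $0$ and $\infty$. In both cases the residues sum to zero. The case $\kappa=0$ follows by a limit.

If there are several blocks, apply the one-block identity with $a_j$ replaced by $a_j+\nu R/\kappa$ for $j$ in the $\nu$th block (by $a_j+\nu R$ if $\kappa=0$). Letting $R\to+\infty$ gives (1.4) for (1.5).

If the relation were trivial, there would be constants $\gamma_i$ with
$$\sum_ie^{\gamma_i(u_1+\cdots+u_m)}\prod_jf_{ij}(u_j)=0\tag{2.1}$$
for independent $u_j$. Put $u_j=-b_j$ for $j\ge2$. Only the first term survives, and it is not identically zero. ∎

From now on $m\ge3$. Let $K$ be the fraction field of $\mathbb C[[u_1,\ldots,u_m]]/(u_1+\cdots+u_m)$. Any $m-1$ of the $u_j$, and in particular any two, are independent variables. The commuting derivations $D_{jk}=\partial/\partial u_j-\partial/\partial u_k$ act on $K$.

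We multiply vectors in $K^N$ coordinatewise, with unit $\mathbf 1=(1,\ldots,1)$. Let $f_j$ be the $j$th column of an array, evaluated at $u_j$, and put
$$\tau=(\tau_i)=f_1\cdots f_m,\qquad \ell_j=(\ell_{ij})=f_j'/f_j.$$
Thus (1.4) reads $\sum_i\tau_i=0$. Call a relation *irreducible* if no nonempty proper subsum of the $\tau_i$ vanishes.

Call column $j$ *exponential* if all entries of $\ell_j'$ are equal, that is, if $f_{ij}=c_ie^{\gamma_iu}h(u)$. A relation with such a column is trivial: the column can be turned into $\mathbf 1$ by an equivalence, and the other $m-1$ variables are independent.

**Lemma 2.3.** *A nontrivial relation has $N\ge m$. If $N=m$, it is irreducible and the following hold for all $j\ne k$.*

(a) *The $K$-span of the vectors $\tau^{-1}D_{jk}^n\tau$ $(n\in\mathbb N)$ has basis $\mathbf 1,\ \ell_j-\ell_k$. In particular, it contains $(\ell_j-\ell_k)^2+\ell_j'+\ell_k'$.*

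(b) *The vector $\ell_j-\ell_k$ has at least three distinct entries.*

(c) *If $\sum_ic_i\tau_i=0$ with $c_i\in\mathbb C$, then all the $c_i$ are equal.*

*Proof.* Every relation splits into irreducible ones. If each of them satisfies an equation (2.1), so does the whole. It therefore suffices to treat a nontrivial irreducible relation.

For a nonempty set $S$ of columns, let $V_S$ be the $K$-span of $\tau$ and its iterated derivatives under the $D_{jk}$ with $j,k\in S$. Every vector in $V_S$ has coordinate sum zero. We claim that
$$V_S\subsetneq V_{S\cup\{j\}}\qquad\text{if }|S|\le m-2\text{ and }j\notin S.\tag{2.2}$$

Suppose the two spaces are equal. Choose $k\in S$ and $l\notin S\cup\{j\}$. The space $U=\tau^{-1}V_S$ is spanned by vectors $y$ that are polynomials in the $\ell_s$ $(s\in S)$ and their derivatives. These satisfy $D_{jl}y=0$, so $U$ is stable under $D_{jl}$. By assumption,
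$$\tau^{-1}D_{kj}(\tau y)=D_{kj}y+(\ell_k-\ell_j)y\in U.$$
Applying $D_{jl}$ gives $\ell_j'y\in U$. Hence $\ell_j'U\subseteq U$, and $U$ contains every polynomial in $\ell_j'$ over $K$. The entries of $\ell_j'$ are not all equal, so by interpolation $U$ contains the indicator vector of a nonempty proper set of rows. The corresponding subsum of the $\tau_i$ vanishes, which is a contradiction. This proves (2.2).

Since $\dim V_S=1$ for $|S|=1$, (2.2) gives $N-1\ge m-1$. If $N=m$, it forces $\dim V_S=|S|$ whenever $|S|\le m-1$.

The case $|S|=2$ gives (a), because $D_{jk}\tau=(\ell_j-\ell_k)\tau$. If $\ell_j-\ell_k$ had only two distinct entries, the space in (a) would again contain a proper indicator vector. This proves (b). Finally, a constant vector orthogonal to $\tau$ is orthogonal to every $V_S$. For $|S|=m-1$ this space is the whole hyperplane of sum zero, and (c) follows. ∎

**Lemma 2.4.** *Let $u,v$ be independent variables. Let $x,y\in\mathbb C((u))$ be not both constant, and let $X,Y\in\mathbb C((v))$ be not both constant. Put $p=x-X$ and $q=y-Y$. Suppose that $pq(p-q)\ne0$ and*
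$$q(x'+X')-p(y'+Y')+pq(p-q)=0.\tag{2.3}$$
*Then there is a complex cubic polynomial $\Phi$ with leading form $\Delta(x,y)=xy(x-y)$ such that*
$$\Phi(x,y)=0,\qquad x'=-\Phi_2(x,y),\qquad y'=\Phi_1(x,y),\tag{2.4}$$
*and the same equations hold for $(X,Y)$. Subscripts denote partial derivatives.*

*Proof.* Put
$$A=x'+\Delta_2(x,y),\qquad B=y'-\Delta_1(x,y),\qquad H=yx'-xy'+\Delta(x,y).$$
Form the column vectors $\mathbf x=(1,x,y)$ and $\mathbf a=(H,B,-A)$, with coordinates numbered $0,1,2$. Define $\tilde A,\tilde B,\tilde H,\tilde{\mathbf x},\tilde{\mathbf a}$ in the same way from $X,Y$. Expanding (2.3), and using Euler's formula for the form $\Delta$, we obtain
$$\mathbf a\cdot\tilde{\mathbf x}=\tilde{\mathbf a}\cdot\mathbf x,\qquad \mathbf a\cdot\mathbf x=-2\Delta(x,y),\qquad \tilde{\mathbf a}\cdot\tilde{\mathbf x}=-2\Delta(X,Y).\tag{2.5}$$

Suppose first that $1,x,y$ are linearly independent over $\mathbb C$, and that so are $1,X,Y$. The first equation in (2.5) yields a complex matrix $M$ with $\mathbf a=M\mathbf x$ and $\tilde{\mathbf a}=M^T\tilde{\mathbf x}$. The cubic
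$$\Phi=\Delta+\tfrac12\mathbf x\cdot M\mathbf x$$
then vanishes at both points. With $W=(M-M^T)/2$ we have
$$y'=\Phi_1+(W\mathbf x)_1,\qquad x'=-\Phi_2-(W\mathbf x)_2.$$
Differentiating $\Phi(x,y)=0$ now gives $\mathbf x'\cdot W\mathbf x=0$.

A nonzero alternating form on $\mathbb C^3$ equals $\lambda\wedge\mu$ for independent linear forms $\lambda,\mu$. So $W\ne0$ would make $\lambda(\mathbf x)/\mu(\mathbf x)$ constant, contrary to the independence of $1,x,y$. Hence $M$ is symmetric, and (2.4) holds at both points.

Now suppose that one of the two points lies on a line. The lemma is invariant under interchanging the points and under translating both by a constant vector. We may therefore assume that $(x,y)=\xi\rho$, where $\rho\in\mathbb C^2\setminus\{0\}$ and $\xi\in\mathbb C((u))$ is nonconstant. Then (2.3) takes the form
$$\nu\xi'+\Delta(\rho)\xi^3-\mu\xi^2+e_1\xi+e_0=0,$$
where $e_0,e_1\in\mathbb C((v))$ and
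$$\nu=\rho_2X-\rho_1Y,\qquad \mu=\Delta_1(\rho)X+\Delta_2(\rho)Y.$$

The powers of $\xi$ are linearly independent over $\mathbb C((v))$. If $\Delta(\rho)\ne0$, it follows that $\nu\ne0$. Dividing by $\nu$ and differentiating in $v$ then shows that $\nu$ and $\mu$ are constant. These two linear forms in $X,Y$ have determinant $3\Delta(\rho)$, so $X$ and $Y$ would be constant. Therefore $\Delta(\rho)=0$.

The substitutions $(x,y)\mapsto(y,x)$ and $(x,y)\mapsto(-x,y-x)$ have determinant $-1$ and change the sign of $\Delta$, so they also preserve the lemma. Using them, we may assume that $y=0$. Then $Y=-q\ne0$, and the first equation in (2.5) becomes
$$-Y(x'+x^2)=\tilde H+x\tilde B.$$
Dividing by $Y$ and differentiating in $v$, we find $\tilde H=-\alpha Y$ and $\tilde B=-\beta Y$ with $\alpha,\beta\in\mathbb C$. Put $R(T)=T^2-\beta T-\alpha$. Together with the last equation in (2.5), these formulas give
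$$x'=-R(x),\qquad X'=R(X),\qquad Y'=Y(2X-\beta-Y).$$
Consequently $c=R(X)/Y-X$ has derivative zero. The cubic $\Phi(x,y)=y\big(R(x)-y(x+c)\big)$ has the required properties. ∎

*Remark* 2.1. Write $\Phi=(c_0-x)y^2+(x^2+c_1x+c_2)y+c_3x^2+c_4x+c_5$. Its discriminant with respect to $y$ is a monic quartic $Q(x)$, and (2.4) gives
$$x'^2=Q(x),\qquad 2(x-c_0)y=x'+x^2+c_1x+c_2.\tag{2.6}$$
The same equations hold for $(X,Y)$. If $Q$ has no multiple root, then $\Phi$ is irreducible, since $Q$ is neither a square nor divisible by $(x-c_0)^2$. In that case the cubic contains no line, so neither $x$ nor $X$ is constant.

**Lemma 2.5.** *Suppose that two columns of a nontrivial $m\times m$ relation have the form $f_j=p_j+q_jw_j$ and $f_k=p_k+q_kw_k$, where $p_j,q_j,p_k,q_k\in\mathbb C^m$ and $w_j,w_k$ are Laurent series.*

(i) *The Schwarzian derivatives of $w_j$ and $w_k$ are equal to the same constant.*

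(ii) *If both series are $e^{2\kappa u}$ with $\kappa\ne0$, then $q_jp_k$ and $p_jq_k$ are linearly dependent. If both are $u$, then $q_jp_k-p_jq_k$ and $q_jq_k$ are linearly dependent.*

*Proof.* Put $D=D_{jk}$. Let $W$ be the $K$-span of the vectors $D^n(f_jf_k)$. By Lemma 2.3(a), $W=f_jf_kU$, where $U$ has basis $\mathbf 1,\ell_j-\ell_k$. Also, $W$ lies in the $K$-span $E$ of $p_jp_k,\ q_jp_k,\ p_jq_k,\ q_jq_k$.

We claim that $W\ne E$. Otherwise $W$ contains $f_j'f_k$, $f_jf_k'$ and $f_j'f_k'$, so $U$ contains $\ell_j$, $\ell_k$ and $\ell_j\ell_k$. Since no column is exponential, both $\{\mathbf 1,\ell_j\}$ and $\{\mathbf 1,\ell_k\}$ are bases of $U$. Hence $U$ is closed under multiplication. Then $\ell_j-\ell_k$ satisfies a quadratic equation over $K$, contrary to Lemma 2.3(b).

It follows that the Wronskian of $1,w_j,w_k,w_jw_k$ with respect to $D$ vanishes. These four elements are therefore linearly dependent over the constants of $D$. As neither series is constant, $w_k$ is a Möbius transform of $w_j$ over those constants. So their Schwarzian derivatives agree. One depends only on $u_j$ and the other only on $u_k$, and (i) follows.

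In the two cases of (ii) we have, respectively,
$$f_jf_k=(p_jp_k+s\,q_jq_k)+w_j\,q_jp_k+w_k\,p_jq_k,\qquad s=w_jw_k,$$
$$f_jf_k=(p_jp_k+s\,p_jq_k)+u_j(q_jp_k-p_jq_k)+u_ju_k\,q_jq_k,\qquad s=u_j+u_k.$$
Here $Ds=0$ and $s\notin\mathbb C$. The triples $1,w_j,w_k$ and $1,u_j,u_ju_k$ have nonzero Wronskians, so in each case $W$ is spanned by the three coefficient vectors. If the last two were independent, they would form a basis of $W$ consisting of constant vectors. Since $s\notin\mathbb C$, both constant vectors occurring in the first coefficient would lie in $W$. This would give $W=E$. ∎

**Proof of Theorem 1.1.** Part (i) is contained in Lemma 2.3, and the "if" half of (ii) is Lemma 2.2. Let $(f_{ij})$ be a nontrivial $m\times m$ relation. We pass freely to equivalent arrays.

Consider a nonconstant difference $x=\ell_{ij}-\ell_{i'j}$ and any column $k\ne j$. For a third row $i''$ put
$$X=\ell_{ik}-\ell_{i'k},\qquad y=\ell_{i''j}-\ell_{i'j},\qquad Y=\ell_{i''k}-\ell_{i'k}.$$
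The three vectors named in Lemma 2.3(a) are dependent, and the vanishing of their minor on these three rows is exactly (2.3).

We can choose $i''$ so that Lemma 2.4 applies. Indeed, $p\ne0$ because $x$ is nonconstant. If $X$ is nonconstant, Lemma 2.3(b) provides a row with $q\ne0$ and $q\ne p$. If $X$ is constant, choose $i''$ with $Y$ nonconstant, which is possible since column $k$ is not exponential. Then $q$ and $p-q$ are automatically nonzero.

By (2.6), every nonconstant difference $x$ therefore satisfies $x'^2=Q(x)$ for a monic quartic $Q$, which is determined by $x$. We distinguish two cases.

*Case 1. One of these quartics has no multiple root.*

We may assume that it belongs to $x=\ell_{21}-\ell_{11}$. The curve $z^2=Q(x)$ is uniformized by $(\phi,\phi')$, where $\phi$ is an elliptic function of order two for some lattice. Since $Q$ is monic, $\phi$ has simple poles $a_1$ and $a_2$ with residues $-1$ and $1$. Every nonconstant Laurent series solution of $x'^2=Q(x)$ is a translate of $\phi$. To see this, lift the formal point $(x,x')$ to a series $w\in\mathbb C[[u]]$; differentiating $x=\phi(w)$ gives $w'=1$.

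By the choice of $i''$ above and Remark 2.1, the difference $\ell_{2j}-\ell_{1j}$ is a nonconstant solution of this equation for every $j$. Write it as $\phi(u+d_j)$.

Fix $i\ge3$ and $j\ge2$. Consider (2.3) for columns $1,j$, with $y=\ell_{i1}-\ell_{11}$ and $Y=\ell_{ij}-\ell_{1j}$. We claim that $y=\psi_i(u_1+d_1)$ and $Y=\psi_i(u_j+d_j)$, where
$$\psi_i(w)=\zeta(w-a_i)-\zeta(w-a_1)+\gamma_i,\qquad \zeta=\sigma'/\sigma,\tag{2.7}$$
for some $a_i,\gamma_i\in\mathbb C$.

If $q=0$, then $y=Y$ is constant and we take $a_i=a_1$. If $q=p$, then $y-x=Y-X$ is constant and we take $a_i=a_2$. Otherwise Lemma 2.4 applies, and by (2.6) both equalities hold with
$$\psi_i=\frac{\phi'+\phi^2+c_1\phi+c_2}{2(\phi-c_0)}.$$
Here $\mathbb C(\phi,\psi_i)=\mathbb C(\phi,\phi')$, and the irreducible cubic $\Phi$ is quadratic in its first variable. So $\psi_i$ has order two. It has a simple pole at $a_1$ with residue $-1$, and therefore has the form (2.7).

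The function $\psi_i$ is determined by the first column, so it does not depend on $j$. Integrating and passing to an equivalent array, we find that each $f_{ij}$ is a constant multiple of $\sigma(u+d_j-a_i)$.

*Case 2. All the quartics have multiple roots.*

Let $x$ be a nonconstant difference, and let $c$ be a multiple root of its quartic. Then $z=1/(x-c)$ satisfies $z'^2=1+c'z+c''z^2$ with constants $c',c''$, and hence $z''=c'/2+c''z$. Thus $z$ is a polynomial or has the form $A+Be^{hu}+Ce^{-hu}$.

Along all but finitely many rays from the origin, either $z\to\infty$, or $z$ has a finite limit and $z'\to0$. A finite limit is nonzero, by the first-order equation. In either event $x$ has a finite limit and $x'\to0$.

Say that column $k$ is *at rest* if the entries of $\ell_k$ are meromorphic on $\mathbb C$ and both $\ell_k$ and $\ell_k'$ tend to zero along some ray. By the preceding paragraph, we can put column $m$ at rest: divide it by its first entry, and multiply the rows by suitable exponentials.

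Suppose column $k$ is at rest and $j\ne k$. In the vanishing $3\times3$ minors given by Lemma 2.3(a), compare coefficients of powers of $u_j$ and let $u_k$ run along the ray. We find that $\mathbf 1,\ \ell_j,\ \ell_j^2+\ell_j'$ are dependent. In other words, any three entries of $f_j$ have zero Wronskian. After division by a series, column $j$ therefore has the form $p_j+q_jw_j$.

Apply this with $k=m$. By Lemma 2.5(i), the series $w_1,\ldots,w_{m-1}$ have a common constant Schwarzian derivative, say $-2\kappa^2$. So they are Möbius transforms of
$$w=e^{2\kappa u}\quad(\kappa\ne0),\qquad\text{or}\qquad w=u\quad(\kappa=0).$$
In particular, we may assume that $f_1=p_1+q_1w$.

If $\kappa\ne0$, multiply by $e^{-2\kappa u}$ each row in which $p_1$ vanishes. Column 1 keeps the form $p_1+q_1w$, and it is now at rest, along a ray where $w\to0$. If $\kappa=0$, it is at rest already. Repeating the argument with $k=1$, and applying Lemma 2.5(i) to all the columns, we may assume that
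$$f_{ij}=p_{ij}+q_{ij}w\qquad\text{for all }i,j.$$

Let $I(j)$ be the set of rows $i$ for which the entire function $f_{ij}$ has a zero. It is nonempty, because column $j$ is not exponential. We now apply Lemma 2.5(ii) to two columns $j,k$.

If $\kappa=0$, then either $q_jq_k=0$, or there is a constant $\alpha$ with
$$(p_{ik}:q_{ik})=(p_{ij}+\alpha q_{ij}:q_{ij})\qquad\text{for all }i.$$
If $\kappa\ne0$, then either one of $q_jp_k$ and $p_jq_k$ is zero, or there is $\alpha\ne0$ with
$$(p_{ik}:q_{ik})=(p_{ij}:\alpha q_{ij})\qquad\text{for all }i.$$
In both cases the first alternative gives $I(j)\cap I(k)=\emptyset$. The second gives $I(j)=I(k)$, and says that column $k$ is a translate of column $j$ up to constant factors in the entries. So the columns fall into classes according to the value of $I(j)$.

For $\kappa\ne0$, write $j\prec k$ if $q_jp_k=0$. This depends only on the classes of $j$ and $k$, and it never holds within a class. It is transitive: if $j\prec k\prec l$ and $q_{ij}\ne0$, then $p_{ik}=0$, hence $q_{ik}\ne0$, hence $p_{il}=0$. Thus it orders the classes linearly. When $j\prec k$, we have $p_{ik}=0$ for $i\in I(j)$, and $q_{ij}=0$ for $i\in I(k)$.

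For $\kappa=0$, order the classes arbitrarily. Finally, multiply every column by $e^{-\kappa u}$, and put $\sigma(u)=\sinh(\kappa u)/\kappa$.

*Completion of the proof.* In both cases we have reached the following situation. The columns are divided into ordered classes $J_1,\ldots,J_s$, and there are disjoint nonempty sets of rows $I_1,\ldots,I_s$. For $j\in J_\nu$, up to nonzero constant factors,
$$f_{ij}=\sigma(u+d_j-a_i)\quad(i\in I_\nu),\qquad f_{ij}=e^{\pm\kappa u}\quad(i\notin I_\nu).$$
The sign depends only on $i$ and $\nu$, and equals $\operatorname{sgn}(\nu-\mu)$ when $i\in I_\mu$. In Case 1 we have $s=1$ and $I_1=J_1=\{1,\ldots,m\}$. All entries are entire, so we may give the $u_j$ complex values with sum zero.

For $i\notin I_\nu$, the term $\tau_i$ depends on the variables $u_j$ $(j\in J_\nu)$ only through their sum. By (1.4), the same holds for $\sum_{i\in I_\nu}\tau_i$. If $|I_\nu|<|J_\nu|$, we can make each term of this subsum vanish by using one of these variables per row, while a remaining variable keeps their sum fixed. The subsum would then vanish identically, contrary to irreducibility.

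Hence $|I_\nu|\ge|J_\nu|$ for every $\nu$. Since there are $m$ rows and $m$ columns, equality holds throughout. Renumber so that the sets $I_\nu=J_\nu$ are consecutive intervals. These are the blocks.

If $\sigma(a_i-a_k)=0$ for distinct $i,k$ in one block, the quasi-periodicity of $\sigma$ makes $\tau_i/\tau_k$ constant. This contradicts Lemma 2.3(c).

Put $b_j=d_j-a_j$, and evaluate (1.4) at $u_j=-b_j$ for $j\ge2$. All terms except the first vanish, and we obtain $\sigma(b_1+\cdots+b_m)=0$. Adding this zero of $\sigma$ to $a_1$ changes the first row only by constants and a common factor $e^{\gamma u}$. We may therefore assume that $b_1+\cdots+b_m=0$.

Our array now differs from the standard array (1.5) only by constant factors $c_{ij}$. Both arrays are relations, so Lemma 2.3(c) shows that $\prod_jc_{ij}$ is independent of $i$. Thus they are equivalent. ∎

## 3. Proofs of Theorems 1.2–1.3 and Corollary 1.2

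**Proof of Theorem 1.2.** Put $x_k=X_k/k!$ and $\mathcal X(u)=\sum_kx_ku^k$, and use the same notation for $Y$ and $Z$. Equation (1.2) holds automatically for $n=0$. By Lemma 2.1, it holds for all $n$ if and only if
$$u\,\mathcal Y(v)\mathcal X(-w)+v\,\mathcal Z(w)\mathcal Y(-u)+w\,\mathcal X(u)\mathcal Z(-v)=0\qquad(u+v+w=0).\tag{3.1}$$
Put $u=-v-w$ and take the coefficient of $v^nw$. For $n\ge2$ this gives
$$(n-1)y_n+(x_1+z_1)y_{n-1}+(-1)^n\sum_{k=0}^nx_kz_{n-k}=0.\tag{3.2}$$
Two more equations follow by cyclic permutation. For $n=2$ all three read
$$x_2+y_2+z_2+x_1y_1+y_1z_1+z_1x_1=0,\tag{3.3}$$
which determines $z_2$. For $n=3$, two of them express $2y_3-z_3-x_3$ and $2z_3-x_3-y_3$ through earlier terms, and so determine $y_3$ and $z_3$. For $n\ge4$, the matrix of the three equations in $x_n,y_n,z_n$ has the nonzero eigenvalues $n-1+2(-1)^n$ and $n-1-(-1)^n$.

This proves uniqueness. It also shows that the terms of any solution are fixed polynomials over $\mathbb Q$ in the six given numbers. It remains to prove that these polynomials satisfy (1.2) identically.

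For a lattice with basis $\omega_1,\omega_2$, let $\mathcal X,\mathcal Y,\mathcal Z$ be the three series
$$e^{\gamma_iu}\frac{u\,\sigma(u+c_i)}{\sigma(u)\sigma(c_i)}\qquad(i=1,2,3),$$
where $\sum c_i=\sum\gamma_i=0$ and no $c_i$ lies in the lattice. They satisfy (3.1) by Lemma 2.2, since the exponentials multiply its three terms by the same factor.

The six initial values are holomorphic functions of $(\omega_1,\omega_2,c_1,c_2,\gamma_1,\gamma_2)$. By uniqueness they determine the three series. The poles and zeros of these series determine the lattice and the $c_i$ modulo the lattice, and each choice of the $c_i$ determines the $\gamma_i$. Thus this map to $\mathbb C^6$ has countable fibres. It therefore has rank six somewhere, and its image contains an open set. The required polynomial identities hold on that set, and hence everywhere. ∎

**Proof of Corollary 1.2.** An Appell sequence has a generating function $e^{(x-1/3)u}\mathcal X(u)$, where $X_k=P_k(1/3)$. When $x+y+z=1$, the exponential factors cancel from (3.1). So we must find the solutions in Theorem 1.2 with $X=Y=Z$.

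If $X_1=c$, then (3.3) forces $X_2=-2c^2$. Hence $c$ and $d$ determine at most one such solution.

Conversely, prescribe $X_1=Y_1=Z_1=c$, $X_2=Y_2=-2c^2$ and $X_3=d$. Equations (3.3) and (3.2) give $Z_2=-2c^2$ and $Y_3=Z_3=d$. The solutions $(X,Y,Z)$ and $(Y,Z,X)$ then have the same six initial values, so $X=Y=Z$. ∎

**Proof of Theorem 1.3.** We first show that a Laurent series $g$ has an addition theorem whenever there is an identity with finite sums
$$g(u+v)\sum_\nu a_\nu(u)b_\nu(v)=\sum_\nu c_\nu(u)d_\nu(v),\qquad \sum_\nu a_\nu(u)b_\nu(v)\ne0,\tag{3.4}$$
where $a_\nu,b_\nu,c_\nu,d_\nu$ are Laurent series.

Expand (3.4) in powers of $u$. All derivatives of $g$ then lie in the field generated by the $b_\nu$ and $d_\nu$. Hence $F=\mathbb C(g,g',\ldots)$ is finitely generated.

Choose an $F$-linear map $\mathbb C((v))\to F$ that is nonzero on some coefficient of $\sum_\nu a_\nu(u)b_\nu(v)$, and apply it coefficientwise to (3.4). Since the coefficients of $g(u+v)$ lie in $F$, we obtain an identity (3.4) with all $b_\nu,d_\nu\in F$. The same step with $u$ and $v$ interchanged puts $a_\nu,c_\nu$ in $F$ as well. So $g$ has an addition theorem.

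Now let $(f_{ij})$ be a relation. Let $V\subseteq K^N$ be spanned by $f_2\cdots f_m$ and its iterated derivatives under the $D_{jk}$ with $j,k\ge2$. Its orthogonal complement $V^\perp$ contains $f_1$ and is stable under these derivations.

Take the basis of $V^\perp$ in reduced echelon form. The derivative of a basis vector lies in $V^\perp$ and vanishes at every pivot, so it is zero. Hence all entries of the basis belong to $\mathbb C((u_1))$. By the definition of $V$, they also belong to the field generated by $\mathbb C((u_2)),\ldots,\mathbb C((u_m))$.

Let $g(u_1)$ be such an entry. Substitute $u_2=-u$ and $u_j=-\lambda_jv$ for $j\ge3$, where the nonzero constants $\lambda_j$ have sum $1$ and are chosen so that the denominator does not vanish. This gives (3.4), so $g$ has an addition theorem.

The column $f_1$ is a combination of the basis vectors, and the coefficients are its own pivot entries, which are Laurent series in $u_1$. Each basis vector can replace $f_1$ in (1.4); rows that acquire a zero entry are deleted. Repeating this for columns $2,\ldots,m$ in turn gives the required decomposition. ∎
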